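\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\ax}[1]{\ensuremath{(\mathsf{#1})}}

\begin{document}

\title[The fundamental theorem for weak bimonoids]{A short proof of the
fundamental theorem for weak bimonoids in duoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental theorem of Hopf modules over a weak bimonoid in a duoidal
category, due to Chen and B\"ohm, is proven directly from the axioms. The proof
rests on a single lemma, which turns weak multiplicativity of the counit into
the linearity of a morphism between free modules. Its special cases yield the
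separability of the base monoid, the cofree Hopf modules, and the splitting of
the unit of the relevant adjunction. The same lemma also gives a brief proof of
their theorem that weak bimonoids induce weak bimonads.
\end{abstract}
\maketitle

\section*{Introduction}

Hopf modules over a weak Hopf algebra \cite{BNS} form a category equivalent to
that of modules over a separable subalgebra. For ordinary bimonoids in duoidal
categories \cite{AM}, a theorem of this kind was obtained by B\"ohm, Chen and
Zhang \cite{BCZ}, and was derived from the theory of Galois functors by
Mesablishvili and Wisbauer \cite{MW}. Chen and B\"ohm \cite{CB} combined both
settings. They showed that a weak bimonoid $A$ in a duoidal category with split
idempotents induces weak bimonads \cite[Theorem 2.5]{CB}. Building on this,
they proved the \emph{fundamental theorem} \cite[Theorem 6.2]{CB}: under a
separability hypothesis on the category, the comparison functor from modules
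over a base monoid $L$ to Hopf modules is an equivalence precisely when the
Galois morphism is invertible.

Their proof is the only one we know in this generality. (The later paper
\cite{MW2} treats weak bimonads equipped with a weak Yang--Baxter operator.)
It verifies the weak bimonad axioms, imports the structure theory of
\cite{BLS}, and compares the resulting Frobenius base objects. It goes on to use
a weak mixed distributive law, weak liftings, a Kleisli category and Beck's
theorem. The supporting computations occupy eight full-page diagrams.

The purpose of this paper is to give a simpler proof, including the construction
of everything that occurs in the statement. We keep the strategy of
\cite{MW,CB} of transferring separability from the functor $(-)\circ J$ to
$(-)\circ_L A$. What replaces the intermediate theory is Lemma~\ref{lem:key} in
Section~\ref{sec:axioms}. Over a field, it says that
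$$
\eps(b_{-1}x)\,b_0=b\,\eps(1_{-1}x)\,1_0
$$
for $x\in A$ and for $b$ in any algebra with a multiplicative $A$-coaction.
Identities like this are familiar from \cite{BNS,PS}. The point is that, once it
is stated with an arbitrary object as a parameter, this one identity has a short
duoidal proof and accounts for every use of the counit axioms.

In Section~\ref{sec:base} we construct $L$, the only base object needed. Taking
the two monoidal units as the parameter would give two versions of the target
map; we use the parameter $J$ to get an $L$-linear morphism $A\to L\circ J$, and
the parameter $L$ to get the separability of $L$. In Section~\ref{sec:Hopf} a
mirror image of the lemma provides the cofree Hopf modules. The fundamental
theorem follows in Section~\ref{sec:fthm}, using five of the eight unit and
counit axioms. Weak bimonads play no role in this argument. However,
\cite[Theorem 2.5]{CB} is a quick consequence of the same lemma, and we include
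it as Theorem~\ref{thm:wbm}.

\section{Preliminaries}

Composition is written as $g.f$. An identity morphism is denoted by its object
or by $1$. Associators and unitors are suppressed. If idempotents split in a
category, then they split in the categories of modules and comodules over it,
with the structures induced on the retract.

\subsection{Duoidal categories}
A \emph{duoidal category} \cite[Definition 6.1]{AM} is a category $\M$ with
monoidal structures $(\circ,I)$ and $(\bu,J)$, a $\circ$-monoid
$(J,\varpi,\tau)$, a $\bu$-comonoid $(I,\delta,\tau)$, and a natural
transformation
$$
\zeta=\zeta_{X,P,Y,Q}:(X\bu P)\circ(Y\bu Q)\to(X\circ Y)\bu(P\circ Q)
$$
such that
\begin{gather}
\zeta.(\zeta\circ 1)=\zeta.(1\circ\zeta)=:\zeta^3
\quad\text{on }(X\bu P)\circ(Y\bu N)\circ(Z\bu Q),\label{eq:as1}\\
(\zeta\bu 1).\zeta=(1\bu\zeta).\zeta
\quad\text{on }(X\bu Y\bu Z)\circ(P\bu N\bu Q),\label{eq:as2}\\
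\zeta.(\delta\circ 1)=1=\zeta.(1\circ\delta),\qquad
(\varpi\bu 1).\zeta_{J,X,J,Y}=1=(1\bu\varpi).\zeta_{X,J,Y,J}.\label{eq:un}
\end{gather}
Precomposing the last equality with $(X\bu\tau)\circ Y$ gives
\begin{equation}\label{eq:coh}
\zeta_{X,I,Y,J}=(X\bu\tau)\circ Y.
\end{equation}

Monoids and modules always refer to $\circ$, comonoids and comodules to $\bu$.
The axioms make $\bu$ a monoidal functor with respect to $\circ$, so it preserves
monoids, modules and their morphisms. Dually, $\circ$ preserves comonoids and
comodules. In particular, let $Z$ belong to the category $\M^I$ of right
$I$-comodules, and let $M$ be a right comodule over a comonoid $D$. Then
$Z\circ M$ is a comodule over $I\circ D=D$, with coaction
$\zeta.(\varrho_Z\circ\varrho_M)$. For $D=I$, this makes $(\M^I,\circ,I)$ a
monoidal category.

For $P\in\M^I$ and any object $X$, we give $X\bu P$ the coaction
$X\bu\varrho_P$. By \eqref{eq:as2}, the morphism $\zeta_{X,P,Y,Q}$ is
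$I$-colinear whenever $P,Q\in\M^I$.

\subsection{Weak bimonads}\label{sec:wbm}
This subsection is needed only for Theorem~\ref{thm:wbm}. Let
$(T,\mu^T,\eta^T)$ be a monad on a monoidal category $(\M,\bu,J)$ with split
idempotents. By \cite[Theorem 1.5]{BLS}, a \emph{weak bimonad} structure on $T$
is the same as an opmonoidal structure $(T_2,T_0)$ on the functor $T$ which
satisfies the following conditions, together with (b) and (c) for the reverse
of $\bu$.
\begin{itemize}
\item[(a)] $T_2.\mu^T=(\mu^T\bu\mu^T).T_2.TT_2$.
\item[(b)] $(TX\bu(T_0.\mu^T_J)).T_2:T(X\bu TJ)\to TX$ is a morphism of free
$T$-modules.
\item[(c)] With $\theta_{X,Y}:=T_2.\eta^T_{X\bu Y}$,
$$
(TX\bu\mu^T_Y\bu TZ).(TX\bu\theta_{TY,Z}).(\theta_{X,Y}\bu Z)
=(T_2\bu TZ).\theta_{X\bu Y,Z}.
$$
\end{itemize}

\subsection{Separable functors}
A functor $H$ is \emph{separable} \cite{NVV} if the maps
$\mathrm{Hom}(X,Y)\to\mathrm{Hom}(HX,HY)$ have retractions natural in $X$ and
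$Y$. By Rafael's theorem \cite[Theorem 1.2]{Ra}, a left adjoint is separable if
and only if the unit of the adjunction has a natural retraction.

The next lemma is essentially known. It combines the comonadicity of separable
left adjoints \cite[Proposition 3.16]{Me} with the Galois criterion
\cite[Theorem 2.7]{GT}. We give a direct proof by retracts, in the spirit of
\cite{Ch}.

\begin{lemma}\label{lem:abstract}
Consider functors $K:\mathcal B\to\mathcal H$ and $W:\mathcal H\to\mathcal D$
such that $W$ reflects isomorphisms and has a right adjoint $G$. Suppose that
$F:=WK$ has a right adjoint $U$, with unit $u$ and counit $c$, and let
$\beta:KU\to G$ be the transpose of $c$. If idempotents split in $\mathcal B$
and $u$ has a natural retraction $\nu$, then $K$ is an equivalence if and only if
$\beta$ is invertible.
\end{lemma}

\begin{proof}
The adjunction bijection of $F\dashv U$ is the composite
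$$
\mathcal B(X,UQ)\xrightarrow{\ K\ }\mathcal H(KX,KUQ)
\xrightarrow{\ \beta_Q.(-)\ }\mathcal H(KX,GQ)\cong\mathcal D(FX,Q).
$$
If $K$ is an equivalence, then $\beta$ is therefore invertible by the Yoneda
lemma. Conversely, let $\beta$ be invertible. Then the first map is bijective.
Every object $X'$ of $\mathcal B$ is a retract of $UFX'$, so $K$ is fully
faithful.

We may now take $G=KU$, with counit $c$. The unit $r$ of $W\dashv KU$ then obeys
$r_{KX}=Ku_X$. Given $M\in\mathcal H$, put
$$
X:=UWM,\qquad f:=UWr_M:X\to UFX,\qquad z:=\nu_X.f.
$$
Naturality of $r$ gives $Kf.r_M=Ku_X.r_M$, hence $UFf.f=UFu_X.f$. By naturality
of $\nu$, this implies $f.z=u_X.z$. Consequently,
$$
z.z=z,\qquad Kz.r_M=r_M,\qquad Wr_M.c_{WM}.Fz=c_{FX}.Ff.Fz=Fz.
$$
Split $z=i.q$ through an object $Z$. The last two equalities, together with
$c_{WM}.Wr_M=1$, show that $c_{WM}.Fi$ is inverse to $W(Kq.r_M)$. Thus
$Kq.r_M:M\to KZ$ is an isomorphism.
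\end{proof}

\section{The weak bimonoid axioms}\label{sec:axioms}

Let $A$ be an object of a duoidal category $\M$ with a monoid structure
$(\mu,\eta)$ and a comonoid structure $(\Delta,\eps)$. For $f:X\to A\bu P$ and
$g:Y\to A\bu Q$, write
$$
f*g:=(\mu\bu 1).\zeta.(f\circ g):X\circ Y\to A\bu(P\circ Q),\qquad
[f]:=(\eps\bu P).f:X\to P.
$$
Both operations are natural in $X,Y,P,Q$. By \eqref{eq:as1} and \eqref{eq:un},
the product $*$ is associative, with unit $\eta_C:=(\eta\bu I).\delta$. Here
$C:=A\bu I$, which is a monoid with multiplication $m_C:=1_C*1_C$ and unit
$\eta_C$. In using this notation we take $P=I$ for morphisms into $C$, $P=C$ for
morphisms into $A\bu C$, $P=A$ for morphisms into $A\bu A$, and $P=J$ for
morphisms into $A$.

Let $V$ stand for either $A$ or $A\circ J$. Let $v:A\circ V\to J$ be $\eps.\mu$ in
the first case and $\varpi.((\eps.\mu)\circ J)$ in the second. Adapting the
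notation of \cite[Lemma 2.4]{CB}, put
$$
\kappa^V_{P,Q}:=(v\bu 1).\zeta:(A\bu P)\circ(V\bu Q)\to P\circ Q.
$$
Thus $[f*g]=\kappa^A_{P,Q}.(f\circ g)$.

\begin{definition}[{\cite[Section 2]{CB}}]
The object $A$ is a \emph{weak bimonoid} if it satisfies
\begin{gather}
\Delta.\mu=(A\bu\mu).(\Delta*\Delta),\tag{$\mathsf{WB}$}\\
\varpi.((\eps.\mu)\circ J).(A\circ\kappa^V_{A,J}).(A\circ\Delta\circ V)
=v.(\mu\circ V)\quad\text{for }V=A\circ J,\tag{$\mathsf{RRC}$}
\end{gather}
and the following seven images of \ax{RRC}. Reversing $\circ$, $\bu$, or both
turns it into \ax{LRC}, \ax{RLC}, \ax{LLC}, respectively. Reversing the arrows
while exchanging $\circ$ with $\bu$ turns it into \ax{LLU}. Reversing $\circ$,
$\bu$, or both turns \ax{LLU} into \ax{LRU}, \ax{RLU}, \ax{RRU}, respectively.
\end{definition}

Axiom \ax{WB} is invariant under all these symmetries, and it is assumed from now
on. The equality in \ax{RRC} implies the same equality for $V=A$, by precomposing
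with $A\circ A\circ A\circ\tau$.

We call a (coassociative and counital) coaction $\lambda:B\to A\bu B$ on a monoid
$B$ \emph{multiplicative} if $\lambda.m=(A\bu m).(\lambda*\lambda)$, where $m$ is
the multiplication of $B$. No compatibility with the unit is required.

\begin{lemma}\label{lem:key}
Assume \ax{RRC}, and let $V$ be $A$ or $A\circ J$.
\begin{itemize}
\item[(1)] For all objects $P,N,Q$, the following holds on
$(A\bu P)\circ(A\bu N)\circ(V\bu Q)$:
$$
(\kappa^A_{P,N}\circ Q).(1\circ\kappa^V_{A\bu N,Q}).(1\circ(\Delta\bu N)\circ 1)
=((v.(\mu\circ V))\bu 1).\zeta^3.
$$
\item[(2)] For a monoid $B$ with a multiplicative coaction $\lambda$, and any
object $Q$,
$$
k:=\kappa^V_{B,Q}.(\lambda\circ 1):B\circ(V\bu Q)\to B\circ Q
$$
is a morphism of free left $B$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Denote the left-hand side by $h$, and its instance at $P=N=Q=J$ by
$h_0:A\circ A\circ V\to J\circ J\circ J$. The source and the target of each of
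the three factors of $h$ have the form $(X\bu P)\circ(Y\bu N)\circ(Z\bu Q)$, where
$X$, $Y$ or $Z$ may be $J$. So $\zeta^3$ is defined on all of them. By
\eqref{eq:as2},
$$
\zeta_{X,P,Y,Q}.\kappa^V_{X\bu P,Y\bu Q}
=(\kappa^V_{X,Y}\bu 1).\zeta_{A\bu X,P,V\bu Y,Q}
$$
for any four objects $X,P,Y,Q$ and either choice of $V$. Together with
\eqref{eq:as1} and naturality, this shows that each factor $g$ of $h$ obeys
$\zeta^3.g=(g_0\bu 1).\zeta^3$, where $g_0$ is the corresponding factor of $h_0$.
Hence $\zeta^3.h=(h_0\bu 1).\zeta^3$.

Put $\varpi^3:=\varpi.(\varpi\circ J)$. By \eqref{eq:un}, we have
$(\varpi^3\bu 1).\zeta^3=1$ on $P\circ N\circ Q$, so that
$$
h=((\varpi^3.h_0)\bu 1).\zeta^3.
$$
Again by \eqref{eq:un}, $\varpi.\kappa^A_{J,J}=\eps.\mu$. So $\varpi^3.h_0$ is the
left-hand side of \ax{RRC}, and it equals $v.(\mu\circ V)$.

(2) We compute
\begin{align*}
k.(m\circ 1)
&=(m\circ Q).((v.(\mu\circ V))\bu 1).\zeta^3.(\lambda\circ\lambda\circ 1)\\
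&=((m.\kappa^A_{B,B})\circ Q).(1\circ\kappa^V_{A\bu B,Q}).
(\lambda\circ((\Delta\bu B).\lambda)\circ 1)\\
&=((m.[\lambda*\lambda])\circ Q).(B\circ k).
\end{align*}
The first step is the multiplicativity of $\lambda$, and the second is part (1).
The third uses $(\Delta\bu B).\lambda=(A\bu\lambda).\lambda$ and the naturality of
$\kappa^V$. Finally, $m.[\lambda*\lambda]=[\lambda.m]=m$.
\end{proof}

Take $B=A$ and $\lambda=\Delta$ in part (2), and reverse both monoidal products.
We obtain that, under \ax{LLC}, the morphism
\begin{equation}\label{eq:sigma}
\sigma:(Q\bu V')\circ A\xrightarrow{\ \zeta.(1\circ\Delta)\ }
(Q\circ A)\bu(V'\circ A)\xrightarrow{\ 1\bu v'\ }Q\circ A
\end{equation}
is right $A$-linear. Here $(V',v')$ is either $(A,\eps.\mu)$ or
$(J\circ A,\varpi.(J\circ(\eps.\mu)))$.

\begin{theorem}[{\cite[Theorem 2.5]{CB}}]\label{thm:wbm}
Suppose that idempotents split in $\M$, and that $A$ obeys \ax{WB}, \ax{LLC},
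\ax{LRC}, \ax{LRU} and \ax{RRU}. Then $T=(-)\circ A$ is a weak bimonad on
$(\M,\bu)$.
\end{theorem}

\begin{proof}
As $A$ is a comonoid, $T$ is opmonoidal via $T_2=\zeta.(1\circ\Delta)$ and
$T_0=\varpi.(J\circ\eps)$. We check the conditions in Section~\ref{sec:wbm}. By
\eqref{eq:as1}, condition (a) results from applying $\zeta.(1\circ-)$ to \ax{WB}.
Condition (b) is the linearity of \eqref{eq:sigma} for $V'=J\circ A$. Condition
(c) is the image of Lemma~\ref{lem:key}~(1), for $V=A$, under the symmetry taking
\ax{RRC} to \ax{LRU}; this symmetry takes $\kappa^A$ to $\theta$. The hypotheses
are invariant under reversing $\bu$, which gives the two remaining conditions.
\end{proof}

The other three weak bi(co)monads induced by a weak bimonoid are obtained by
symmetry.

\section{The base monoid}\label{sec:base}

In the rest of the paper, idempotents split in $\M$ and $A$ is a weak bimonoid.
Put $d:=\Delta\bu I:C\to A\bu C$ and $\bar e:=d.\eta_C$. By \ax{WB} and
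\eqref{eq:as2}, the coaction $d$ is multiplicative. In particular,
$(A\bu m_C).(\bar e*\bar e)=\bar e$. In this notation, \ax{LLU} and \ax{LRU} read
\begin{equation}\label{eq:unit}
(A\bu(\bar e*1_C)).\bar e=(A\bu d).\bar e=(A\bu(1_C*\bar e)).\bar e.
\end{equation}
The morphisms $d$ and $\eta_C$ are $I$-colinear, and the operations $*$ and $[-]$
preserve $I$-colinearity. Hence the next construction takes place in $\M^I$.

\begin{proposition}\label{prop:L}
The morphism $t:=[\bar e*1_C]:C\to C$ is idempotent. Let
$C\xrightarrow{\pi}L\xrightarrow{\iota}C$ be its splitting in $\M^I$.
\begin{itemize}
\item[(1)] $d.\iota=\bar e*\iota=\iota*\bar e$.
\item[(2)] There is a unique monoid structure $(m,\eta_L)$ on $L$ in $\M^I$ for
which $\iota$ is a monoid morphism.
\item[(3)] The coaction $d$ restricts to a multiplicative coaction
$\lambda:L\to A\bu L$. The morphism $e:=\lambda.\eta_L$ is $I$-colinear, and
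$\lambda=e*\iota=\iota*e$.
\end{itemize}
\end{proposition}

\begin{proof}
For any morphism $f$ with source $C$, naturality gives
$f.t=[((A\bu f).\bar e)*1_C]$. So \eqref{eq:unit} implies
$$
d.t=\bar e*t=t*\bar e.
$$
On the other hand, if $x:X\to C$ satisfies $d.x=\bar e*x$, then
$x=[d.x]=[\bar e*x]=t.x$. It follows that $t$ is idempotent, that (1) holds, and
that every such $x$ factors through $\iota$.

This applies to $x=\eta_C$. It also applies to $x=\iota*\iota$, because (1) gives
$$
d.(\iota*\iota)=(A\bu m_C).(\bar e*\iota*\bar e*\iota)
=(A\bu m_C).(\bar e*\bar e*\iota*\iota)=\bar e*\iota*\iota.
$$
This proves (2).

Applying $A\bu\eps\bu C$ to \eqref{eq:unit} gives $(A\bu t).\bar e=\bar e$. Thus
$\bar e=(A\bu\iota).e$ for $e:=(A\bu\pi).\bar e$. By (1),
$$
d.\iota=(A\bu\iota).(e*\iota)=(A\bu\iota).(\iota*e).
$$
Since $\iota$ is a split monomorphism, $\lambda:=e*\iota=\iota*e$ inherits from
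$d$ the properties of a multiplicative coaction. Finally,
$\lambda.\eta_L=e*\eta_C=e$.
\end{proof}

The idempotent $t$ is $\sqcap^L_\bu$ of \cite{CB}, and $L$ is their base monoid
$L_\bu$. As there, the monoid morphism $\omega:=(A\bu\tau).\iota:L\to A$ makes $A$
a left $L$-module, with action $\alpha:=\mu.(\omega\circ A)$. By \eqref{eq:coh},
we have $\alpha=\iota*1_A$.

\begin{proposition}\label{prop:sep}
Put $E:=[e*e]:I\to L\circ L$ and $p:=[e*1_A]:A\to L\circ J$.
\begin{itemize}
\item[(1)] $E$ is $I$-colinear, $m.E=\eta_L$, and
$(m\circ L).(L\circ E)=(L\circ m).(E\circ L)$.
\item[(2)] $p$ is left $L$-linear, and $p.\eta=\eta_L\circ\tau$.
\item[(3)] $\alpha:L\circ A\to A$ is right $A$-colinear.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key}~(2) to $B=L$ and $V=A$, and also apply its version with
$\circ$ reversed. For every $g:Y\to A\bu Q$, they give
\begin{equation}\label{eq:lin}
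(m\circ Q).(L\circ[e*g])=[\lambda*g],\qquad
(Q\circ m).([g*e]\circ L)=[g*\lambda].
\end{equation}

(1) $E$ is colinear since $e$ is, and $m.E=\eta_L$ since
$m.[\lambda*\lambda]=m$. Taking $g=e$ in \eqref{eq:lin},
$$
(m\circ L).(L\circ E)=[\lambda*e]=[e*\iota*e]=[e*\lambda]=(L\circ m).(E\circ L).
$$

(2) Taking $g=1_A$ in \eqref{eq:lin},
$$
(m\circ J).(L\circ p)=[\lambda*1_A]=[e*\iota*1_A]=p.\alpha.
$$
Since $\eta=(A\bu\tau).\eta_C$, we also have
$p.\eta=(L\circ\tau).[e*\eta_C]=\eta_L\circ\tau$.

(3) Applying $A\bu A\bu\tau$ to $d.\iota=\iota*\bar e$ gives
$\Delta.\omega=\iota*(\Delta.\eta)$. Using \ax{WB} twice, and then
$\iota=(\omega\bu I).\varrho_L$, we get
\[
\Delta.\alpha=(A\bu\mu).(\iota*(\Delta.\eta)*\Delta)=\iota*\Delta
=(\alpha\bu A).\zeta.(\varrho_L\circ\Delta).\qedhere
\]
\end{proof}

\section{Hopf modules}\label{sec:Hopf}

For an object $(Q,\gamma)$ of the category $\M_A$ of right $A$-modules, put
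$$
\hat\gamma:=(\gamma\bu\mu).\zeta.(1\circ\Delta):(Q\bu A)\circ A\to Q\bu A.
$$
This is the action of the monoid $A\bu A$, restricted along $\Delta$. It is
associative by \ax{WB}, but it need not be unital.

\begin{definition}[{\cite[Definition 5.2]{CB}}]
A \emph{Hopf module} is a right $A$-module $(M,\gamma)$ with a right $A$-coaction
$\varrho$ such that $\varrho.\gamma=\hat\gamma.(\varrho\circ A)$. Hopf modules and
their $A$-linear, $A$-colinear morphisms form the category $\M^A_A$.
\end{definition}

The forgetful functor $W:\M^A_A\to\M_A$ reflects isomorphisms. By the
associativity of $\hat\gamma$, the endomorphism
$\chi:=\hat\gamma.(1\circ\eta)$ of $Q\bu A$ obeys
$\chi.\hat\gamma=\hat\gamma=\hat\gamma.(\chi\circ A)$, so it is idempotent. Let
$j:GQ\to Q\bu A$ be the monomorphism in its splitting. In \cite{CB}, the object
$GQ$ is denoted by $Q\bu_{R_\circ}A$.

\begin{proposition}\label{prop:G}
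The action $\hat\gamma$ and the coaction $Q\bu\Delta$ restrict to a Hopf module
structure on $GQ$. This defines a right adjoint $G$ of $W$.
\end{proposition}

\begin{proof}
The action $\hat\gamma$ factors through $j$, and its restriction to $GQ$ is
unital. By \ax{WB}, \eqref{eq:as2} and the coassociativity of $\Delta$,
$$
(Q\bu\Delta).\hat\gamma=(\hat\gamma\bu\mu).\zeta.((Q\bu\Delta)\circ\Delta).
$$
The right-hand side factors through $j\bu A$. Hence so does
$(Q\bu\Delta).j=(Q\bu\Delta).\chi.j$. Thus the coaction restricts to $GQ$, and the
displayed equality restricts to the Hopf module condition.

Let $M$ be a Hopf module. Since $Q\bu A$ is a cofree comodule,
$g\mapsto(g\bu A).\varrho$ is a bijection from morphisms $M\to Q$ in $\M$ to
colinear morphisms $M\to Q\bu A$. Its inverse is composition with $Q\bu\eps$. If
$g$ is $A$-linear, then $(g\bu A).\varrho$ intertwines the action of $M$ with
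$\hat\gamma$. So it is fixed by $\chi$, and it yields a morphism of Hopf modules
$M\to GQ$.

For the converse, it suffices to see that $(Q\bu\eps).j$ is $A$-linear. Now
$(Q\bu\eps).\hat\gamma=\gamma.\sigma$, with $\sigma$ as in \eqref{eq:sigma} for
$V'=A$. This is an $A$-linear morphism on the free module $(Q\bu A)\circ A$, so
$$
(Q\bu\eps).\hat\gamma=\gamma.(((Q\bu\eps).\chi)\circ A).
$$
Precomposing with $j\circ A$ gives the required linearity.
\end{proof}

Denote by $\M^I_L$ the category of right $L$-modules $(X,\xi)$ in $\M^I$.

\begin{proposition}\label{prop:K}
For $(X,\xi)\in\M^I_L$, the coequalizer $q_X:X\circ A\to X\circ_LA$ of
$\xi\circ A$ and $X\circ\alpha$ exists, and it defines a functor
$$
K=(-)\circ_LA:\M^I_L\to\M^A_A.
$$
The functor $F:=WK$ has the right adjoint $U=(-)\bu I$.
\end{proposition}

\begin{proof}
For $Z\in\M^I$ and a Hopf module $M$, the object $Z\circ M$ is a Hopf module via
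$Z\circ\gamma$ and $\zeta.(\varrho_Z\circ\varrho_M)$, by \eqref{eq:as1}. By
\eqref{eq:as1} and \eqref{eq:un}, this is an action of the monoidal category
$\M^I$ on $\M^A_A$. Moreover, $A$ is a Hopf module by \ax{WB}, and $\alpha$ is a
morphism of Hopf modules by Proposition~\ref{prop:sep}~(3). Therefore
$$
s:=(\xi\circ\alpha).(X\circ E\circ A)
$$
is an endomorphism of the Hopf module $X\circ A$. By
Proposition~\ref{prop:sep}~(1), it coequalizes $\xi\circ A$ and $X\circ\alpha$,
and $h.s=h$ for every $h$ which coequalizes them. So $s$ is idempotent, and its
splitting provides the coequalizer in each of $\M^A_A$, $\M_A$ and $\M$.

For $Q\in\M_A$, the cofree $I$-comodule $Q\bu I$ is a right module over
$C=A\bu I$ in $\M^I$. Restriction along $\iota$ gives $UQ\in\M^I_L$. The morphism
$Q\bu\tau:UQ\to Q$ is $L$-linear, where $L$ acts on $Q$ through $\omega$.

By the coequalizer property, $A$-linear morphisms $FX\to Q$ correspond to
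$L$-linear morphisms $g:X\to Q$. These in turn correspond to the morphisms
$(g\bu I).\varrho_X:X\to UQ$ of $\M^I_L$. Indeed, $L$-linearity of an $I$-colinear
morphism $X\to Q\bu I$ is an equality of two $I$-colinear morphisms
$X\circ L\to Q\bu I$, so it can be tested after composing with $Q\bu\tau$.
\end{proof}

The unit and the counit of $F\dashv U$ are given by
\begin{equation}\label{eq:adj}
u_X=((q_X.(X\circ\eta))\bu I).\varrho_X,\qquad
c_Q.q_{UQ}=\gamma.((Q\bu\tau)\circ A).
\end{equation}
The \emph{Galois morphism} $\beta_Q:KUQ\to GQ$ is the transpose of $c_Q$ under
$W\dashv G$; that is, $j.\beta_Q=(c_Q\bu A).\varrho$. By \eqref{eq:adj}, the
colinearity of $q_{UQ}$ and the counitality of $\delta$, it is characterized by
\begin{equation}\label{eq:beta}
j.\beta_Q.q_{UQ}=(\gamma\bu A).\zeta.((Q\bu I)\circ\Delta).
\end{equation}
Thus $K$ is the comparison functor of \cite[Proposition 5.5]{CB}, and $\beta$ is
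the Galois morphism defined at the end of \cite[Section 5]{CB}.

\section{The Fundamental Theorem of Hopf modules}\label{sec:fthm}

It remains to split the unit $u$. We first do so in $\M^I$, by means of $p$. Then
we restore $L$-linearity by the averaging argument of Maschke's theorem.

\begin{theorem}[{\cite[Theorem 6.2]{CB}}]\label{thm:fthm}
Let $A$ be a weak bimonoid in a duoidal category $\M$ with split idempotents.
Assume that the functor $H=(-)\circ J:\M^I\to\M_J$ is separable. Then
$(-)\circ_LA:\M^I_L\to\M^A_A$ is an equivalence if and only if the Galois morphism
$\beta$ in \eqref{eq:beta} is invertible.
\end{theorem}

\begin{proof}
The functor $H$ has the right adjoint $(-)\bu I$, with unit
$((X\circ\tau)\bu I).\varrho_X$. By Rafael's theorem, this unit has a natural
retraction $\nu^0_X:(X\circ J)\bu I\to X$ in $\M^I$.

Let $(X,\xi)\in\M^I_L$. Since $p$ is $L$-linear, there is a morphism
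$w_X:X\circ_LA\to X\circ J$, natural in $X$, such that
$$
w_X.q_X=(\xi\circ J).(X\circ p).
$$
Since $p.\eta=\eta_L\circ\tau$, it satisfies
$w_X.q_X.(X\circ\eta)=X\circ\tau$. By \eqref{eq:adj}, the $I$-colinear morphisms
$\nu^0_X.(w_X\bu I):UFX\to X$ therefore form a natural retraction of $u$ in $\M^I$.

For an $I$-colinear morphism $f$ between objects $(X,\xi)$ and $(X',\xi')$ of
$\M^I_L$, put
$$
f^\natural:=\xi'.((f.\xi)\circ L).(X\circ E).
$$
By Proposition~\ref{prop:sep}~(1), $f^\natural$ is a morphism in $\M^I_L$, and
$1^\natural=1$. Clearly $(g.f.h)^\natural=g.f^\natural.h$ for morphisms $g,h$ of
$\M^I_L$. Hence
$$
\nu_X:=(\nu^0_X.(w_X\bu I))^\natural
$$
is a natural retraction of $u$ in $\M^I_L$. Idempotents split in $\M^I_L$, so
Lemma~\ref{lem:abstract} applies to the adjunctions of Propositions~\ref{prop:G}
and~\ref{prop:K}, and it gives the claim.
\end{proof}

Besides \ax{WB}, this proof used \ax{LLU} and \ax{LRU} in
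Proposition~\ref{prop:L}, \ax{RRC} and \ax{LRC} in Proposition~\ref{prop:sep},
and \ax{LLC} in Proposition~\ref{prop:G}. Theorem~\ref{thm:fthm} thus remains true
without \ax{RRU}, \ax{RLU} and \ax{RLC}.

\end{document}
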